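\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\floatstyle{ruled}
\newfloat{algorithm}{htp}{loa}
\floatname{algorithm}{Algorithm}
\newenvironment{steps}{\small\begin{enumerate}[\bf 1.]\setlength{\itemsep}{2pt}}{\end{enumerate}}
\newcommand{\Input}[1]{\par\noindent\textbf{Input:} #1}
\newcommand{\Output}[1]{\par\noindent\textbf{Output:} #1}
\newcommand{\Clear}{\textsc{Clear}}

\begin{document}

\title{Weakly chordal graphs: recognition and weighted optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hole is an induced cycle with at least five vertices, and an antihole is the complement of a hole. A graph that has neither is weakly chordal. The best published algorithms for recognizing these graphs take $O(m^2)$ time, which is $O(n^4)$ on dense graphs. We give a deterministic algorithm that takes $O(\alpha m+m\log n)$ time, where $n$, $m$, and $\alpha$ denote the order, size, and arboricity of the graph. This is $O(m^{3/2})$, and hence $O(n^3)$. The algorithm orders the edges by partition refinement, and then checks the whole ordering by comparing the number of $4$-cycles with a single sum. We also find a maximum weight independent set and a minimum weighted clique cover of a weakly chordal graph in $O(nm)$ time, and a maximum weight clique and a minimum weighted coloring in $O(n^3)$ time. The previous bound for these four problems was $O(n^4)$.

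\medskip\noindent{\bf Keywords:} weakly chordal graphs, co-pairs, arboricity, partition refinement, weighted independent sets.
\end{abstract}

\section{Introduction}

A graph is chordal when its vertices can be removed one at a time so that each has a clique as its neighborhood when it is removed. Such an ordering can be both found and checked in linear time~\cite{RTL}. Weakly chordal graphs were introduced by Hayward, who proved that they are perfect~\cite{H85}. The class contains the chordal graphs, the chordal bipartite graphs, and the complements of both.

Weakly chordal graphs also have an elimination scheme, in which edges are removed instead of vertices. Hayward, Ho\`ang, and Maffray proved that every weakly chordal graph that is not complete has a two-pair, that is, two non-adjacent vertices joined by no induced path of length three or more~\cite{HHM}. A two-pair of the complement is called a co-pair. Spinrad and Sritharan showed that removing the edge of a co-pair preserves weak chordality, and obtained an $O(n^4)$ time recognition algorithm~\cite{SS} (see also~\cite{H96}).

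The bound was lowered to $O(m^2)$ in 2000. Hayward, Spinrad, and Sritharan did so by locating co-pairs inside subgraphs called handles~\cite{HSS}, and Berry, Bordat, and Heggernes by examining the separators around each edge~\cite{BBH}. Nikolopoulos and Palios later reached the same bound by searching for holes and antiholes directly~\cite{NP}. Each of these algorithms spends $O(m)$ time per edge, and we know of no published improvement. Recently, Nogler, Totschnig, and Vassilevska Williams listed all the two-pairs of a graph in matrix multiplication time, up to logarithmic factors~\cite{NTV}. Recognition, however, needs a long sequence of such pairs in a changing graph.

The optimization problems have a similar history. The first combinatorial algorithms for independent set, clique cover, clique, and coloring appear in~\cite{HHM}, and faster ones in~\cite{R,SS}. Without weights, the first two problems take $O(nm)$ time and the last two take $O(n^3)$ time~\cite{HSS}. With weights, the best bound that we know of is still the $O(n^4)$ of~\cite{SS}.

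Our starting point is the algorithm of Egu\'ia and Soulignac for hereditary biclique-Helly graphs~\cite{ES}. It has to test many inclusions between neighborhoods, and it cannot afford to scan the neighborhoods each time. Instead, it compares cardinalities in the squares family of Chiba and Nishizeki~\cite{CN}, which encodes all the $4$-cycles of a degree ordered graph in $O(\alpha m)$ space. That work is confined to triangle-free graphs. We show that, once a correction is made for each triangle, counting $4$-cycles also verifies an edge elimination ordering of an arbitrary graph.

In this paper we use this test to recognize weakly chordal graphs in $O(\alpha m+m\log n)$ time, without randomization or fast matrix multiplication. The ordering to be tested is built by a refinement process that keeps, from one edge to the next, the work done in searching for handles. Its running time rests on a structural fact: if pivots are chosen in a suitable order, then weak chordality limits the amount of data that has to be copied when a class of edges is split. A recursive form of the same process solves the four weighted problems in $O(nm)$ or $O(n^3)$ time.

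Section~\ref{sec:prelim} fixes the notation and proves two known lemmas in the form that we need. Section~\ref{sec:count} contains the counting test, and Section~\ref{sec:order} shows how the ordering is computed. The weighted problems are solved in Section~\ref{sec:weights}. Section~\ref{sec:remarks} closes with some questions.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. The input graph $G$ has $n$ vertices, $m$ edges, and arboricity $\alpha$. We assume that it has no isolated vertices, as these are trivial for all our problems. Running times refer to a RAM with words of $O(\log n)$ bits, and weights are added, subtracted, and compared at unit cost.

Write $N(v)$, $N[v]$, and $d(v)$ for the neighborhood, closed neighborhood, and degree of $v$, and $d_X(v)$ for $|N(v)\cap X|$. Two disjoint sets are \emph{complete} to each other when all edges between them are present, and \emph{anticomplete} when none is. A set is \emph{connected} when it induces a connected subgraph. A \emph{square} is a cycle of length $4$, induced or not, and $q(G)$ is the number of squares of $G$. Let
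\[ M=\sum_{uv\in E(G)}\min\{d(u),d(v)\}. \]
Chiba and Nishizeki proved that $M\le 2\alpha m$, that $\alpha=O(m^{1/2})$, and that the triangles of $G$ can be listed in $O(\alpha m)$ time~\cite{CN}. We fix a \emph{degree ordering} $<$ of $V(G)$, that is, a total order in which $v<w$ implies $d(v)\le d(w)$.

A \emph{hole} is an induced cycle of length at least $5$, and an \emph{antihole} is an induced subgraph whose complement is a hole. A graph with neither is \emph{weakly chordal}. A \emph{co-path} is an induced path of the complement. Say that a co-path is \emph{long} when it has at least four vertices. An edge is a \emph{co-pair} when no long co-path joins its ends.

Given an ordering of $E(G)$ and an edge $e$, let $G_e$ be the spanning subgraph formed by $e$ and the edges after it. The ordering is a \emph{co-pair ordering} when every edge $e$ is a co-pair of $G_e$.

The \emph{sides} of an edge $uv$ are the sets
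\[ A=N(u)\setminus N[v],\qquad B=N(v)\setminus N[u],\qquad Z=N(u)\cap N(v). \]
If the complement has a path from $A$ to $B$ with all its inner vertices in $Z$, then a shortest such path extends to a long co-path from $v$ to $u$. So a co-pair admits no such path. In particular, for a co-pair, $A$ is complete to $B$ and each vertex of $Z$ is complete to $A$ or to $B$.

The next two lemmas are due, in essence, to Spinrad and Sritharan~\cite{SS} and to Hayward~\cite{H85,H96}.

\begin{lemma}\label{lem:delete}
Let $e=uv$ be an edge of a graph $H$, with sides $A,B,Z$.
\begin{enumerate}[$(i)$]
\item If $H$ is weakly chordal and $e$ is a co-pair, then $H-e$ is weakly chordal.
\item If $H-e$ is weakly chordal and $A$ is complete to $B$, then $H$ is weakly chordal.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, a hole or antihole $K$ of the graph in question must contain $u$ and $v$.

$(i)$. If $K$ is an antihole of $H-e$, then its vertices form a long co-path of $H$ between $u$ and $v$. Otherwise $K$ is a hole of length at least $6$. Each of its two arcs between $u$ and $v$ forms with $e$ an induced cycle of $H$, so both arcs have length $3$. The neighbor of $u$ on one arc and the neighbor of $v$ on the other are non-adjacent vertices of $A$ and $B$. Either way $e$ is not a co-pair.

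$(ii)$. If $K$ is a hole of $H$, then the other neighbors of $u$ and $v$ on $K$ are non-adjacent vertices of $A$ and $B$. Otherwise $K$ is an antihole of length at least $6$. Each of the two arcs of its complement between $u$ and $v$ forms with $e$ an induced cycle of the complement of $H-e$, so both arcs have length $3$. The inner vertices of either arc are non-adjacent vertices of $A$ and $B$.
\end{proof}

\begin{lemma}\label{lem:hayward}
Let $y,x_1,\ldots,x_k,z$ be a co-path of a weakly chordal graph, with $k\ge2$, and let $C$ be a connected set anticomplete to $\{y,z\}$. Then some $x_i$ has no neighbor in $C$.
\end{lemma}

\begin{proof}
Every $x_i$ is adjacent to $y$ or $z$, so it is outside $C$. Suppose that every $x_i$ has a neighbor in $C$. If $k=2$, then the path $x_1,z,y,x_2$ and a shortest path from $x_1$ to $x_2$ with interior in $C$ form a hole. So let $k\ge3$.

We show, by induction on $j-i$, that some vertex of $C$ is complete to $\{x_i,\ldots,x_j\}$ whenever $1\le i\le j\le k-1$. Note that $z$ is complete to this set. The case $j=i$ is our assumption. Suppose that the claim fails for $i<j$. If $j=i+1$, then $z$ and a shortest path from $x_i$ to $x_j$ with interior in $C$ form a hole. If $j\ge i+2$, take $c,c'\in C$ complete to $\{x_i,\ldots,x_{j-1}\}$ and $\{x_{i+1},\ldots,x_j\}$, respectively. Then $c$ is not adjacent to $x_j$, and $c'$ is not adjacent to $x_i$. If $c$ and $c'$ are not adjacent, then $c',x_i,\ldots,x_j,c$ is an antihole. If they are, then adding $z$ gives an antihole. The claim follows.

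Take $c\in C$ complete to $\{x_1,\ldots,x_{k-1}\}$. If $c$ is adjacent to $x_k$, then $c,y,x_1,\ldots,x_k,z$ is an antihole. Otherwise $c,y,x_1,\ldots,x_k$ is an antihole.
\end{proof}

\section{Recognition of weakly chordal graphs by counting squares}\label{sec:count}

In this section we reduce recognition to the problem of finding a co-pair ordering of a graph that is promised to be weakly chordal. The tool is an upper bound on the number of squares through an edge.

For an edge $f$ of a graph $H$, let $t_H(f)$ and $q_H(f)$ be the numbers of triangles and squares that contain $f$. For an edge $uv$ with sides $A,B,Z$, define
\[ b_H(uv)=|A|\,|B|+\sum_{z\in Z}\Bigl(\min\bigl\{t_H(uz)+|B|,\ t_H(vz)+|A|\bigr\}-1\Bigr). \]

\begin{lemma}\label{lem:count}
Let $e=uv$ be an edge of a graph $H$, with sides $A,B,Z$. Then $q_H(e)\le b_H(e)$. Equality holds if and only if $A$ is complete to $B$ and each vertex of $Z$ is complete to $A$ or to $B$.
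\end{lemma}

\begin{proof}
The squares through $e$ correspond to the ordered pairs of adjacent vertices in $(A\cup Z)\times(B\cup Z)$. So, if $p$ edges join $A$ to $B$, then
\[ q_H(e)=p+\sum_{z\in Z}\bigl(d_A(z)+d_B(z)+d_Z(z)\bigr). \]
For $z\in Z$ we have $t_H(uz)=1+d_A(z)+d_Z(z)$ and $t_H(vz)=1+d_B(z)+d_Z(z)$. Therefore
\[ b_H(e)-q_H(e)=\bigl(|A|\,|B|-p\bigr)+\sum_{z\in Z}\min\bigl\{|B|-d_B(z),\ |A|-d_A(z)\bigr\}. \]
Every term is non-negative, and all vanish exactly under the stated conditions.
\end{proof}

When $H$ is triangle-free, equality says that $N(u)\subseteq N(w)$ for every $w\in N(v)$. These are dominations of the kind tested in~\cite{ES}. Linear relations between counts of four-vertex subgraphs are well known~\cite{KKM}, and in general they leave one count, such as the number of edges inside $Z$, undetermined. Taking a minimum for each $z$ avoids this. The price is the extra condition on $Z$, which co-pairs satisfy anyway.

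\begin{theorem}\label{thm:count}
Fix an ordering of the edges of a graph $G$, and let $\beta=\sum_{e\in E(G)}b_{G_e}(e)$. If $q(G)=\beta$, then $G$ is weakly chordal. If the ordering is a co-pair ordering, then $q(G)=\beta$.
\end{theorem}

\begin{proof}
Counting each square at its first edge gives $q(G)=\sum_e q_{G_e}(e)$. Thus $q(G)=\beta$ if and only if equality holds in Lemma~\ref{lem:count} for every $e$ in $G_e$. This is the case for a co-pair ordering. Whenever it is the case, Lemma~\ref{lem:delete}~$(ii)$, applied from the last edge to the first, shows that every $G_e$ is weakly chordal.
\end{proof}

Algorithm~\ref{alg:main} applies this theorem. Step~1 is the subject of Section~\ref{sec:order}.

\begin{algorithm}
\caption{Recognition of weakly chordal graphs.}\label{alg:main}
\Input{a graph $G$.}
\Output{whether $G$ is weakly chordal.}
\begin{steps}
\item Run Algorithm~\ref{alg:order} to order $E(G)$. If it fails, then output ``no'' and halt.
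\item Compute $q(G)$.
\item Compute $\beta=\sum_e b_{G_e}(e)$.
\item Output ``yes'' if $q(G)=\beta$, and ``no'' otherwise.
\end{steps}
\end{algorithm}

\subsection{An $O(\alpha m)$ time implementation of Steps 2 and 3}\label{sec:steps}

For Step~2 we use the squares family~\cite{CN,ES}. For $w<v$, let $L(v,w)$ be the set of common neighbors of $v$ and $w$ that are smaller than $v$. A square is determined by its largest vertex $v$, the opposite vertex $w$, and two members of $L(v,w)$. Hence $q(G)=\sum_{w<v}\binom{|L(v,w)|}{2}$. For fixed $v$, the non-empty sets $L(v,w)$ are found by scanning $N(a)$ for each neighbor $a<v$ of $v$. The total time is $O(M)$.

For Step~3, list the triangles and assign each one to its first edge. Then remove the edges in order, maintaining the degree of each vertex and the number $t(f)$ of triangles through each edge $f$. When $e=uv$ is reached, the triangles assigned to $e$ give the set $Z$ in $G_e$, together with the edges $uz$ and $vz$ for $z\in Z$. Also $|A|=d(u)-1-|Z|$ and $|B|=d(v)-1-|Z|$, with current degrees. So we can evaluate $b_{G_e}(e)$, and then update the counters, in $O(1+|Z|)$ time. The total time is $O(\alpha m)$.

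\section{Fast construction of a co-pair ordering}\label{sec:order}

We begin with a sufficient condition for an edge to be a co-pair. It is a nested form of the handle method of~\cite{H97,HSS}.

Let $R'\subseteq R$ be sets of vertices of a graph $H$, and let $S$ be the set of vertices of $R\setminus R'$ that have a neighbor in $R'$. Say that $R'$ is \emph{guarded in $R$} when
\begin{enumerate}[(G1)]
\item each vertex of $S$ is adjacent to an end of every edge of $H[R']$, and
\item if $|S|\ge2$, then some connected set anticomplete to $R'$ contains a neighbor of each vertex of $S$.
\end{enumerate}

\begin{lemma}\label{lem:guard}
Let $H$ be weakly chordal, and let $V(H)=R_1\supseteq\cdots\supseteq R_k$, where each $R_{j+1}$ is guarded in $R_j$. If the edges of $H[R_k]$ have a common end, then each of them is a co-pair of $H$.
\end{lemma}

\begin{proof}
Suppose that a long co-path $Q$ joins the ends of an edge $uv$ of $H[R_k]$. We show by induction that $Q$ lies in every $R_j$. Suppose that it lies in $R_j$ and not in $R_{j+1}$. Let $x_1,\ldots,x_r$ be a maximal segment of $Q$ outside $R_{j+1}$, and let $y,z\in R_{j+1}$ be the vertices just before and after it. Then $yz$ is an edge of $H$. If $r=1$, then $x_1$ is adjacent to $u$ or $v$, because $Q$ is long, and it is adjacent to neither $y$ nor $z$. This contradicts (G1). If $r\ge2$, then each $x_i$ is adjacent to $y$ or $z$, and (G2) contradicts Lemma~\ref{lem:hayward}.

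So $Q$ lies in $R_k$. But the vertices of a long co-path span two disjoint edges, a contradiction.
\end{proof}

The algorithm maintains an ordered partition of $E(G)$ into \emph{classes}. Each class is \emph{open} or \emph{closed}, and only open classes are modified. Let $V(F)$ be the set of ends of the edges of a class $F$. For $s\notin V(F)$, the \emph{trace} of $s$ on $F$ is
\[ T(s,F)=\{u\in V(F)\mid su\text{ is an edge in a class after }F\}. \]
Say that $s$ \emph{sees} an edge of $F$ when that edge has an end in $T(s,F)$. Each open class $F$ carries a set $P(F)$ of \emph{pending} vertices, which lie outside $V(F)$ and have non-empty traces.

There are two operations. Each replaces an open class $F$ by two \emph{pieces} $F_0$ and $F_1$, in this order, and $F_0$ is discarded if it is empty.

\begin{description}
\item[Detach $v$ from $F$.] This requires $P(F)=\emptyset$ and $v\in V(F)$. The piece $F_1$ consists of the edges of $F$ at $v$, and it is closed. The piece $F_0=F\setminus F_1$ is open. Set $P(F_0)=\{v\}$ if $T(v,F_0)\ne\emptyset$, and $P(F_0)=\emptyset$ otherwise.
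\item[Pivot $F$ on $s$.] This requires $s\in P(F)$. The piece $F_1$ consists of the edges that $s$ sees, and $F_0=F\setminus F_1$. Both are open. Each $t\in P(F)\setminus\{s\}$ is pending in those pieces on which it has a non-empty trace. In addition, each $x\in T(s,F)$ with $T(x,F_0)\ne\emptyset$ becomes pending in $F_0$.
\end{description}

An operation does not affect the traces on other classes, and $T(t,F_i)=T(t,F)\cap V(F_i)$ for $t\notin V(F)$. The set $V(F)\cup P(F)$ can only shrink from a class to its open pieces, and a pivot on $s$ removes $s$ from it. Hence \emph{no edge takes part in two pivots on the same vertex}. As every detachment closes an edge, any sequence of operations is finite.

For the running time we need three more notions. A vertex is \emph{shared} in an operation when it belongs to $V(F_0)\cap V(F_1)$. An \emph{incidence} of an open class $F$ is a pair $(t,u)$ with $t\in P(F)$ and $u\in T(t,F)$. In a pivot on $s$, the incidences $(s,u)$ are \emph{consumed}. Every other incidence $(t,u)$ passes to the piece that contains $u$, and it is \emph{copied} to both pieces if $u$ is shared. The incidences of vertices that have just become pending, in either operation, are \emph{new}.

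Finally, we divide $V(G)$ into \emph{layers}, in a standard way (cf.~\cite{BE}). The first layer consists of the vertices whose degree is at most twice the average degree. Remove it and repeat. Each round removes at least half of the remaining vertices, so there are $O(\log n)$ layers, and they are found in $O(m\log n)$ time. Let $\tau$ be the largest number of neighbors that a vertex has in its own and later layers. Every subgraph has average degree below $2\alpha$, so $\tau<4\alpha$.

\begin{algorithm}
\caption{Co-pair ordering of a weakly chordal graph.}\label{alg:order}
\Input{a graph $G$.}
\Output{a co-pair ordering if $G$ is weakly chordal; otherwise, some ordering or a failure.}
\begin{steps}
\item Compute the layers, $\tau$, and $M$. Start with one open class $E(G)$ and no pending vertices.
\item While there is an open class, do:
\item \quad If no class has a pending vertex, then detach any vertex from any open class.
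\item \quad Otherwise, choose $s$ in the earliest possible layer among all pending vertices, and pivot on $s$ every class in which $s$ is pending. Fail as soon as the total number of copied incidences exceeds $2(M+\tau m)$.
\item Output the edges class by class, in any order within each class.
\end{steps}
\end{algorithm}

\subsection{Correctness of Algorithm~\ref{alg:order}}

We first ignore the failure rule, and afterwards show that it is never triggered by a weakly chordal graph.

For an open class $F$, let $R(F)=V(F')$, where $F'$ is the most recent class containing $F$ that underwent a detachment. For the initial class, let $R(F)=V(G)$. Let $S(F)$ be the set of vertices in $R(F)\setminus V(F)$ with a non-empty trace on $F$.

\begin{lemma}\label{lem:inv}
Every open class $F$ has the following properties.
\begin{enumerate}[$(i)$]
\item No edge in a class after $F$ has both ends in $V(F)$.
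\item Every vertex with a non-empty trace on $F$ is pending in $F$ or sees all the edges of $F$.
\item $P(F)\subseteq S(F)$. If $|S(F)|\ge2$, then there is a set $C$ of vertices outside $V(F)$, all with empty traces on $F$, such that, using only edges in classes after $F$, the set $C$ is connected and each vertex of $S(F)$ has a neighbor in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The properties hold for the initial class. Assume that they hold for $F$.

Suppose that $v$ is detached from $F$. Every edge of $F_1$ has the end $v\notin V(F_0)$, which gives $(i)$ for $F_0$. By $(i)$ for $F$, no vertex of $V(F)\setminus V(F_0)$ other than $v$ has a non-empty trace on $F_0$. So $S(F_0)=P(F_0)\subseteq\{v\}$, which gives $(iii)$. Since $P(F)=\emptyset$, property $(ii)$ is inherited by the vertices outside $V(F)$.

Suppose that $F$ is pivoted on $s$, and let $X=T(s,F)$. Consider $F_1$. Property $(i)$ is inherited, and it shows that the vertices of $V(F)\setminus V(F_1)$ have empty traces on $F_1$. So $S(F_1)\subseteq S(F)$, and $(iii)$ holds with the same set $C$. Property $(ii)$ holds because $s$ sees all the edges of $F_1$.

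Now consider $F_0$. Every edge of $F_1$ has an end in $X$, and $X$ is disjoint from $V(F_0)$. This gives $(i)$, and it shows that $s$ has an empty trace on $F_0$. It also shows that a vertex of $V(F)\setminus V(F_0)$ with a non-empty trace on $F_0$ lies in $X$, and so becomes pending. This gives $(ii)$, and
\[ P(F_0)\subseteq S(F_0)\subseteq (S(F)\setminus\{s\})\cup X. \]
Each vertex of $X$ is joined to $s$ by an edge in a class after $F$. Hence $(iii)$ holds with the set $\{s\}$ if $S(F)=\{s\}$, and with the set $C\cup\{s\}$ otherwise.
\end{proof}

\begin{lemma}\label{lem:order}
If $G$ is weakly chordal, then Algorithm~\ref{alg:order} without its failure rule outputs a co-pair ordering, and every $G_e$ is weakly chordal.
\end{lemma}

\begin{proof}
We use induction along the output. Let $e$ be an edge such that $G_e$ is weakly chordal. By Lemma~\ref{lem:delete}~$(i)$, it is enough to show that $e$ is a co-pair of $G_e$.

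Let $D_1\supset\cdots\supset D_k$ be the classes containing $e$ that underwent a detachment, and let $R_j=V(D_j)$. Then $R_1=V(G)$ and $R(D_{j+1})=R_j$. Each class is an interval of the output. So $G_e$ contains all the edges after $D_j$ and none of the edges before it. By Lemma~\ref{lem:inv}~$(i)$, every edge of $G_e[R_j]$ belongs to $D_j$. Moreover, the neighbors in $R_j$ of a vertex outside $R_j$, in the graph $G_e$, are exactly its trace on $D_j$.

Since $P(D_{j+1})=\emptyset$, parts $(ii)$ and $(iii)$ of Lemma~\ref{lem:inv} show that $R_{j+1}$ is guarded in $R_j$ in the graph $G_e$. The detachment from $D_k$ closes $e$, and the edges of $D_k$ that avoid the detached vertex come before $e$. So the edges of $G_e[R_k]$ have a common end, and Lemma~\ref{lem:guard} applies.
\end{proof}

The next lemma is the reason for choosing pivots by layers.

\begin{lemma}\label{lem:copies}
If $G$ is weakly chordal, then at most $2(M+\tau m)$ incidences are copied.
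\end{lemma}

\begin{proof}
Run the algorithm without the failure rule. Consider a pivot of $F$ on $s$ in which $u$ is shared. Let $uv$ be the first edge of $F_1$ at $u$ in the output. As $u\notin T(s,F)$, we have $v\in T(s,F)$.

We claim that, for every copied incidence $(t,u)$, the vertex $t$ is adjacent in $G$ to $v$ or to $s$. Let $H$ be the graph formed by $F$ and the classes after it. By Lemma~\ref{lem:order}, $H$ is weakly chordal. If the claim fails, then $v,t,s,u$ is a co-path of $H$. Both $s$ and $t$ belong to $S(F)$, so the set $C$ of Lemma~\ref{lem:inv}~$(iii)$ contradicts Lemma~\ref{lem:hayward}.

At most $\min\{d(u),d(v)\}$ vertices $t$ are adjacent to both $u$ and $v$. The set $P(F)$ has not changed since $s$ was chosen, so none of its vertices is in a layer before that of $s$. Thus at most $\tau$ of them are adjacent to $s$. It follows that this pivot copies at most $\min\{d(u),d(v)\}+\tau$ incidences at $u$. Charge them to the ordered pair $(u,v)$.

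Among the edges at $u$, listed in output order, the one just before $uv$ belongs to $F_0$. The pivot puts these two edges in different classes, and this can happen only once. So each ordered pair is charged at most once, and the bound follows by summing.
\end{proof}

By Lemmas \ref{lem:order} and~\ref{lem:copies}, Algorithm~\ref{alg:order} is correct.

\subsection{Implementation and complexity of Algorithm~\ref{alg:order}}

In this subsection $G$ need not be weakly chordal. We first count the incidences.

\begin{lemma}\label{lem:new}
At most $2M+m$ new incidences are created.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inv}~$(i)$, the new incidences of an operation are the pairs $(x,y)$ such that $xy\in F_1$ and $y$ is shared. Detachments create at most $m$ of them, because they close $F_1$.

Fix an ordered pair $(x,y)$. Each pivot that creates it splits the edges at $y$ further, so there are at most $d(y)$ such pivots. Each is also a pivot on a neighbor of $x$ in which the edge $xy$ takes part, so there are at most $d(x)$ of them. Summing $\min\{d(x),d(y)\}$ over the ordered pairs gives $2M$.
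\end{proof}

Together with the failure rule, this shows that $O(\alpha m)$ incidences are created, copied, or consumed in any run.

We keep a \emph{node} for each open class $F$ and each $u\in V(F)$. The node stores a pointer to $F$, the list and number of the edges of $F$ at $u$, the sublist of those whose other end is smaller than $u$, and the list of incidences $(t,u)$ of $F$. Each edge points to its two nodes. A class stores its size and the list of its nodes whose sublist is non-empty. Each vertex $t$ stores the list of its incidences $(t,u)$ over all classes. An incidence points only to $t$ and to its node, so it needs no update when the node changes class. The classes are kept in an ordered list, and the open ones also in a second list. All lists are doubly linked, with cross pointers.

A detachment removes the edges of $F_1$ from their nodes, deletes the nodes left without edges, and creates the new incidences. It takes $O(|F_1|)$ time, so all detachments take $O(m)$ time.

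In Step~4, we group the incidences of $s$ by class and consume them. This gives, for each class $F$ to be pivoted, the nodes of $X=T(s,F)$, which we mark. Let $\sigma$ be the sum of the numbers of edges at these nodes, so $|F_1|\le\sigma\le2|F_1|$. As is usual in partition refinement~\cite{PT}, we list only a piece that is not too large.

\begin{description}
\item[Case 1:] $\sigma\le|F|/2$. We list $F_1$ by scanning the nodes of $X$, in $O(|F_1|)$ time. Here $|F_1|\le|F|/2$.
\item[Case 2:] $\sigma>|F|/2$. Here $|F_0|<3|F|/4$, and we list $F_0$. Go through the nodes $y$ of $F$ with non-empty sublists, skipping those in $X$. For each of the others, scan the edges $xy$ with $x<y$, and keep those with $x\notin X$. The time is $O(|X|+|F_0|)$, plus $O(1)$ for each rejected edge. If $xy$ is rejected, then $s\in N(x)$. Hence $xy$ is rejected at most $d(x)=\min\{d(x),d(y)\}$ times in the whole run, and all rejections cost $O(M)$.
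\end{description}

The listed piece, if non-empty, gets a new class record, and the other piece keeps the old one. Count the listed edges at each node that they touch. If all the edges of a node are listed, then the node is transferred to the new class. Any other node that is touched belongs to a shared vertex. For it we create a second node, move the listed edges there, and copy the incidences. Finally, for each shared vertex $y$, we scan its edges in $F_1$ to create the new incidences.

Thus, apart from rejections, a pivot takes time proportional to the size of the listed piece plus the number of incidences consumed, copied, or created. Each time an edge is listed, the size of its class drops to at most $3/4$ of what it was. So the listed pieces have total size $O(m\log n)$.

To choose $s$, we keep for each layer a list of its pending vertices, and search for the first non-empty list. The search resumes where the previous one ended, except that it restarts from the first layer after a detachment or a pivot with $F_0\ne\emptyset$. Only those operations can make a vertex pending, and there are at most $2m$ of them. So the searches take $O(m\log n)$ time, plus $O(1)$ for each choice, and each choice consumes an incidence.

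Algorithm~\ref{alg:order} therefore takes $O(\alpha m+m\log n)$ time and $O(\alpha m)$ space on every graph. With Theorem~\ref{thm:count} and Section~\ref{sec:steps}, this proves our main result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that decides whether a graph is weakly chordal, and if so outputs a co-pair ordering, in $O(\alpha m+m\log n)$ time and $O(\alpha m)$ space. In particular, it runs in $O(m^{3/2})$ time.
\end{theorem}

\section{Weighted optimization on weakly chordal graphs}\label{sec:weights}

Let $H$ be a graph with non-negative vertex weights $w$. A \emph{weighted clique cover} is a family of cliques with non-negative multiplicities such that the cliques containing each vertex $v$ have total multiplicity at least $w(v)$. Its \emph{cost} is the sum of the multiplicities. A \emph{weighted coloring} is a weighted clique cover of the complement. The weight of an independent set is at most the cost of any cover, so both are optimal when the two values agree.

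We use the two-pair reduction of the earlier algorithms~\cite{HHM,R,SS}, stated in the complement. Let $xy$ be an edge with $w(x)\le w(y)$. To \emph{reduce} it, delete the edges from $x$ to the vertices outside $N(x)\cap N(y)$, including $xy$, and subtract $w(x)$ from $w(y)$. We include a proof of its properties.

\begin{lemma}\label{lem:reduce}
Let $(H',w')$ be obtained by reducing a co-pair $xy$ of a weakly chordal graph $H$ with weights $w$. Then $H'$ is weakly chordal. Suppose that $(H',w')$ has an independent set $I'$ and a cover whose cost is $w'(I')$, formed by $n$ cliques that cover each vertex $v$ exactly $w'(v)$ times. Then such a pair for $(H,w)$ can be derived in $O(n)$ time.
\end{lemma}

\begin{proof}
Let $A=N(x)\setminus N[y]$, $B=N(y)\setminus N[x]$, and $Z=N(x)\cap N(y)$ in $H$. Suppose that $H'$ has a hole or antihole $K$. It contains $x$. It does not contain $y$, because in $H'$ every neighbor of $x$ is a neighbor of $y$. It contains some $a\in A$, since otherwise it is induced in $H$. It contains some $b\in B$, since otherwise replacing $x$ by $y$ gives a hole or antihole of $H$. The vertices $a$ and $b$ are adjacent, and neither is adjacent to $x$ in $H'$.

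If $K$ is an antihole, then $K-x$ is a co-path from $a$ to $b$ with its inner vertices in $Z$. If $K$ is a hole $x,p_1,\ldots,p_k$, then $p_1,p_k\in Z$ and $\{a,b\}=\{p_i,p_{i+1}\}$ with $2\le i\le k-2$. In this case $p_i,p_k,p_1,p_{i+1}$ is a path in the complement. Both cases are impossible for a co-pair.

For the cover, add $y$ to every clique that contains $x$. The results are cliques of $H$, the cost is unchanged, and $y$ is now covered $w'(y)+w(x)=w(y)$ times. With the cliques stored as bit vectors, this takes $O(n)$ time.

For the independent set, if $y\in I'$, take $I=I'\setminus\{x\}$. If $y\notin I'$, take $I=I'$, unless $I'$ contains $x$ and meets $A$. In that case $I'$ avoids $Z$, and it avoids $B$ because $A$ is complete to $B$, so take $I=(I'\setminus\{x\})\cup\{y\}$. In every case $I$ is independent in $H$ and $w(I)\ge w'(I')$. As $w(I)$ cannot exceed the cost of the cover, equality holds.
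\end{proof}

In a graph without edges, the whole vertex set and the $n$ singletons form a pair as in the lemma. So it is enough to reduce co-pairs until no edge is left. An ordering computed in advance need not remain valid, since a reduction deletes other edges too. Algorithm~\ref{alg:clear} therefore interleaves the reductions with a recursive form of the refinement. It acts on one global graph $H$, initially $G$, and the first call is $\Clear(V(G),\emptyset)$.

\begin{algorithm}
\caption{$\Clear(R,P)$.}\label{alg:clear}
\Input{disjoint sets $R,P\subseteq V(H)$, passed by value.}
\Output{reductions of edges inside $R$, after which $R$ is independent.}
\begin{steps}
\item While $P\ne\emptyset$ and $R$ is not independent, do:
\item \quad Remove a vertex $s$ from $P$. Let $X$ be the set of vertices in $R\cap N(s)$ that have a neighbor in $R$.
\item \quad Call $\Clear(R\setminus N(s),\,P\cup X)$.
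\item If $R$ is not independent, then:
\item \quad Choose $v\in R$ with a neighbor in $R$, and call $\Clear(R\setminus\{v\},\{v\})$.
\item \quad While $v$ has a neighbor $z\in R$, reduce $vz$.
\end{steps}
\end{algorithm}

\subsection{Correctness of Algorithm~\ref{alg:clear}}

The quantity $|R|+|R\cup P|$ decreases in each recursive call, and edges are never added. By induction, each call terminates, reduces only edges inside its set $R$, and leaves $R$ independent.

\begin{lemma}\label{lem:clear}
If $G$ is weakly chordal, then every edge reduced by Algorithm~\ref{alg:clear} is a co-pair of the current graph.
\end{lemma}

\begin{proof}
Let $s\notin R$, and let $xy$ be an edge inside $R$ that is reduced by deleting edges at $x$. We need two facts.
\begin{enumerate}[(a)]
\item If $s$ has no neighbor in $R$, then $N(s)$ does not change.
\item If $R\setminus N(s)$ is independent, then it stays independent.
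\end{enumerate}
Fact (a) is immediate. For (b), the set $R\setminus N(s)$ can gain only $x$, and only if it already contains $y$. The remaining neighbors of $x$ are neighbors of $y$, so they are outside the set.

Consider a reduction. By induction and Lemma~\ref{lem:reduce}, the current graph $H$ is weakly chordal. Let $V(G)=R_1\supset\cdots\supset R_k$ be the sets of the active calls that are in Step 5 or~6, and let $v_j$ be the vertex chosen in $R_j$. All the edges of $H[R_k]$ contain $v_k$. By Lemma~\ref{lem:guard}, it suffices to show that $R_{j+1}$ is guarded in $R_j$.

The call with set $R_{j+1}$ is reached from $\Clear(R_j\setminus\{v_j\},\{v_j\})$ through $r\ge0$ nested calls made in Step~3, for vertices $c_1,\ldots,c_r$. Let $C=\{c_1,\ldots,c_r\}$. By (a), $N(c_i)$ has not changed since the call for $c_i$ began, and $C$ is anticomplete to $R_{j+1}$. If $r\ge1$, then $c_1=v_j$, and each later $c_i$ entered $P$ as a neighbor of an earlier one. So $C$ is connected.

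Let $s\in R_j\setminus R_{j+1}$ have a neighbor in $R_{j+1}$, so $s\notin C$. If $r=0$, then $s=v_j$. If $r\ge1$, then $s$ left $R$ as a neighbor of some $c_i$. This gives (G2).

In both cases $s$ entered $P$. The call with set $R_{j+1}$ has emptied its set $P$. So $s$ was removed from $P$ by one of these active calls, whose set $R'$ satisfies $R_{j+1}\subseteq R'$ and $s\notin R'$. As $s\notin C$, the call made for $s$ has returned. At that time $R'\setminus N(s)$ was independent, and by (b) it still is. This gives (G1).
\end{proof}

\subsection{Implementation and complexity of Algorithm~\ref{alg:clear}}

Store $H$ as an adjacency matrix. The set $R$ is not stored. Instead, each call holds a list of the edges inside $R$, and deleted edges are discarded when they are next scanned. The set $P$ is a linked stack whose tail is shared with the caller, so passing $P\cup X$ takes $O(1+|X|)$ time.

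An iteration of Steps 1--3 scans the list once. The scan finds $X$ and moves the edges with no end in $N(s)$ to the list of the recursive call. Step~5 also scans the list once, and moves the edges that avoid $v$. An edge only moves from a call to one of its recursive calls. After an iteration for $s$, the vertex $s$ is outside $R\cup P$ in that call and in all the calls it goes on to make. After Step~5 chooses $v$, the vertex $v$ is outside $R$ in all the calls below. So each edge is scanned $O(n)$ times.

There are at most $m$ reductions. Each takes $O(n)$ time, and we record its set $A$ so that it can be undone by Lemma~\ref{lem:reduce}. The total time is $O(n^2+nm)=O(nm)$. Since the complement of a weakly chordal graph is weakly chordal, we obtain the following.

\begin{theorem}\label{thm:weights}
In a weakly chordal graph with non-negative vertex weights, a maximum weight independent set and a minimum weighted clique cover can be found in $O(nm)$ time. A maximum weight clique and a minimum weighted coloring can be found in $O(n^3)$ time. If the weights are integers, then so are the multiplicities.
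\end{theorem}

\section{Concluding remarks and open problems}\label{sec:remarks}

The ordering produced for a weakly chordal graph is a certificate, and Theorem~\ref{thm:count} checks it in $O(\alpha m)$ time without any reference to how it was found. When the answer is negative, our algorithm does not exhibit a hole or an antihole, whereas that of~\cite{HSS} does. Can one be found within the bound of Theorem~\ref{thm:main}?

The term $m\log n$ matters only when $\alpha=o(\log n)$, and the space exceeds $O(m)$ only because of the incidences and the list of triangles. It is natural to ask for $O(\alpha m)$ time together with linear space. We prove no lower bound, so dense weakly chordal graphs may still be recognizable in truly subcubic time. We also do not know whether the algorithms of Section~\ref{sec:weights} can be made to run within the bound of Theorem~\ref{thm:main}.

Finally, our proofs use the absence of both holes and antiholes. Can a hole alone be detected in $O(nm)$ time in an arbitrary graph?

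\end{document}
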